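# Union-intersection expressions without packed sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bille, Pagh and Pagh showed how word-level parallelism speeds up the evaluation of union-intersection expressions on preprocessed sets. Their proof rests on word-parallel merging and compaction networks. We replace both by one arithmetic step on unsorted hash tables: two lists, repeated with periods $K$ and $K+1$, line up every pair of their entries. We also show that their general time bound is false as printed, already for two sets of very different sizes. We prove it with one correction, a term for oversized input sets, which is tight on the counterexample. We prove their bound for intersecting $m$ sets in full.

## 1. Results

An expression is a binary tree with node set $V$. Each leaf $v$ holds a nonempty set $S_v$ of $w$-bit words, and each internal node is a union or an intersection. Let $n=\sum_v|S_v|$, let $R$ be the value of the expression, and let $k'=\sum_v|R\cap S_v|$.

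Define $\psi(v)$ as $|S_v|$ at a leaf, the sum of the children's values at a union, and their minimum at an intersection. Let $\psi^*(v)$ be the minimum of $\psi$ on the path from $v$ to the root. Put
$$c(s)=\Big\lceil \frac sw\log^2\frac{nw}{s}\Big\rceil .$$

Theorem 1 of Bille, Pagh and Pagh [1] claims expected time $O(k'+\sum_{v\in V}c(\psi^*(v)))$ after each set is preprocessed separately into linear space. We prove the following.

**Theorem A.** Each set $S$ can be preprocessed separately, using a shared hash function, into $O(|S|)$ words in expected time $O(|S|\log w)$. Any expression can then be evaluated without error in expected time
$$O\Big(k'+\sum_{v\in V}c(\psi^*(v))+\sum_{\text{leaves }v:\ |S_v|>\psi^*(v)}\min\{\psi^*(v),\,c(|S_v|)\}\Big).$$

This is the printed bound whenever $|S_v|=O(\psi^*(v))$ at all leaves. In general, no algorithm can drop the last sum.

**Theorem B.** Fix an integer $\alpha\ge1$. Suppose each set $S$ is preprocessed separately into $\alpha|S|$ words, with shared randomness allowed. Let $w$ be large enough, let $s$ be a positive multiple of 4, and let $sw^2\le N\le2^{w-1}$. Then every zero-error intersection algorithm reads at least $s/16$ words in expectation on some pair of disjoint sets of sizes $s$ and $N$.

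Take $s\ge w$ and $N=sw^2$. All three nodes have $\psi^*=s$, and $k'=0$. The printed bound is $O(s\log^2w/w)=o(s)$, whereas Theorems A and B give $\Theta(s)$.

The gap is in Appendix A of [1]. It charges the cost of shrinking an oversized set to the cost of having computed that set, but at a leaf the sum contains no such cost. Paying for it adds $c(|S_v|)$ per leaf, and Theorem A is at least as strong as that repair.

Theorem 2 of [1], the result in their abstract, needs no correction.

**Theorem C.** With the same preprocessing bounds, $m$ sets of total size $n$ can be intersected in expected time $O(n\log^2w/w+km)$, where $k$ is the output size. As in [1], the $O(m)$ time to read the query is left implicit.

**Previous work.** I know of no proof for general expressions other than [1]. It keeps hash values sorted, using the packed bitonic merge of Albers and Hagerup [2] and the packed compaction of Andersson et al. [3]. Later work treats only intersections:

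- Ding and König [5] give a simpler algorithm with the weaker bound $O(n/\sqrt w+km)$.
- Kopelowitz, Pettie and Porat [6] treat two sets, again using [2].
- Eppstein et al. [7] reach $O(n\log w/w+k)$ for two sets, through a random-hypergraph analysis of 2-3 cuckoo filters. Goodrich [8] extends this method to $m\le w^{O(1)}$ sets.
- Pant and Williams [9] obtain the same speedup as [7] for two-set disjointness queries, using general $\mathsf{AC}^0$ word instructions.

**What is new.** Besides Theorem B, the contribution is a proof that uses no sorted order and no merging or routing network. It also needs no stashes or failure cases. One identity (Lemma 1) and one moment bound (Lemma 2) give both union and intersection in constant expected time per table. The price is $\log w$-wise rather than pairwise independence, which fits in the original preprocessing time.

The outer plan of hashing, evaluating, pushing the result back to the leaves and verifying comes from [1], as does storing sets at several resolutions. Trimming intermediate results to size $\psi^*$ comes from Chiniforooshan et al. [4]. Comparing all pairs by multiplication goes back to Paul and Simon [10]. Logarithmic-size buckets under limited independence also appear in [9].

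**Model.** We use the word RAM with Boolean operations, shifts, addition, subtraction, multiplication and division, and $n\le 2^w$. Schoolbook arithmetic on $t$-word integers takes time $O(t^2)$. We cite only two facts: the highest set bit of a word can be found in constant time [11], and hashing gives linear-space dictionaries with constant expected time per operation [12].

Enlarging $w$ by a constant factor, we may assume that $w=2^\lambda$, that $\lambda$ exceeds any needed constant, and that $nw\le2^{w/2}$.

Fix a prime $2^w<p<2^{w+1}$. Choose a random polynomial $P$ of degree less than $\lambda$ over $\mathbb F_p$, and let $h(x)=(2P(x)+1)\bmod2^w$. The values $h(x)$ are odd and $\lambda$-wise independent. Any $t$ given bits of $h(x)$ take prescribed values with probability $O(2^{-t})$. Evaluating $h$ takes time $O(\lambda)$ and happens only during preprocessing.

## 2. A hash table inside an integer

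Let $F$ be the largest power of two not exceeding $w/\lambda^2$. A *width* is a power of two $f$ with $2\lambda\le f\le w$. Put
$$B=\lceil F/f\rceil,\qquad \rho=Bf=\max(F,f),\qquad \mu(f)=\lceil\lambda F/f\rceil .$$
Write an integer in base $2^f$ and arrange its digits in rows of $B$, so that digit $iB+t$ is in row $i$ and column $t$. Each row has $\rho$ bits.

A *key* is an odd positive integer below $2^{f/2}$. A *table* is an integer whose nonzero digits are keys, with each key $y$ in column $\lfloor y/f\rfloor\bmod B$. The column depends only on the lowest $\lambda$ bits of $y$. A table is *tidy* if no key is repeated and the keys of each column occupy its lowest rows, in any order. Our tables will hold about $\mu(f)$ keys each.

**Lemma 1.** On tidy tables with at most $K$ rows, each of the following operations takes time $O((1+K^2\rho/w)^2)$ and returns tidy tables, provided the resulting keys fit the resulting width:

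1. union and intersection;
2. splitting the keys according to one bit;
3. inserting or deleting a block of bits, above the lowest $\lambda$, in all keys;
4. halving or doubling the width.

*Proof.* We use $O(1)$ arithmetic operations on integers of $O(K^2\rho)$ bits. Two standard steps are available.

- To write $t$ copies of a $u$-bit string, multiply by $(2^{ut}-1)/(2^u-1)$.
- To compare $a$ and $b$ digit by digit, when all digits are below $2^{f-1}$, let $H$ have every digit equal to $2^{f-1}$. Then $(a+H-b)\mathbin{\&}H$ flags the digits where $a\ge b$. A shift and a multiplication by $2^f-1$ turn the flags into masks.

*All pairs at once.* Let $a,b,g$ have $K$ rows, and write $a_i$ for the digit of $a$ in row $i$ of a given column. Let $\varphi$ be a fixed Boolean combination of comparisons. We can compute
$$z_i=\sum_{j=0}^{K-1}\,[\varphi(a_i,b_j,i,j)]\;g_j \tag{1}$$
for all rows and columns at once, provided $K$ and all input and output digits are below $2^{f-1}$.

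To do so, repeat $a$ with period $K$ rows. Pad $b$ and $g$ with a zero row and repeat them with period $K+1$ rows. Stop at $K(K+1)$ rows. For $K=2$, a column looks like this:
$$\begin{matrix}a_0&a_1&a_0&a_1&a_0&a_1\\ b_0&b_1&0&b_0&b_1&0\end{matrix}$$
Since $K$ and $K+1$ are coprime, every pair $(i,j)$ lines up exactly once.

The row numbers $i$ and $j$ are repeated in the same way. With $Q=2^\rho$, the array of row numbers is the all-ones array times $Q+\dots+Q^{K-1}$, modulo $Q^K$.

Now erase the copies of $g_j$ where $\varphi$ fails, and reduce modulo $Q^K-1$. The reduction adds up the rows that are congruent modulo $K$, which gives (1).

*Tidying.* Any table $a$ is made tidy by three uses of (1):

- erase $a_i$ if $\sum_j[j<i\text{ and }a_j=a_i]>0$;
- compute the ranks $q_i=\sum_j[j<i\text{ and }a_j>0]$;
- return $z_i=\sum_j[q_j=i]\,a_j$.

The highest set bit gives the new number of rows.

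It remains to produce a possibly untidy table for each operation. These tables have at most $2K$ rows. A tidy table has no more rows than keys, so we may take $K\le 2^{f/2}$ for each width $f$ involved. The proviso of (1) therefore holds.

For union, stack the two tables. For intersection, keep $a_i$ where $\sum_j[a_i=b_j]>0$. Operations 2 and 3 are masks and shifts, and they leave every key in its column.

To pass from width $2f$ to width $f$, read the same integer in base $2^f$. A key $y$ at digit $u$ is now at digit $2u$. Move it to digit $2u+1$ if $\lfloor y/f\rfloor$ is odd. To pass from $f$ to $2f$, separate the even-numbered digits from the odd-numbered ones, shift the latter down one digit, and stack the two results. Both procedures put each key in the right column, because $\lfloor y/f\rfloor=2\lfloor y/2f\rfloor+(\lfloor y/f\rfloor\bmod2)$. ∎

The key of an element $x$ will always be $h(x)$ with certain bits deleted, all above the lowest $\lambda$. Fix a set $C$, independent of $h$, with $|C|\le2^l\mu(f)$. Prescribe the values of $l$ hash bits above the lowest $\lambda$. Call a tidy table *light* if, for some such fixed choice, all its keys come from elements of $C$ whose hash values have the prescribed bits. Which of those keys are present may depend arbitrarily on $h$.

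**Lemma 2.** On light tables, the operations of Lemma 1 take expected time $O(1)$.

*Proof.* Let $Z$ count the elements of $C$ that have the prescribed bits and fall in a given column. It is a sum of $\lambda$-wise independent indicators, with mean at most some $\nu=O(\mu(f)/B)$.

Let $d=4+\log B\le\lambda$. In the expansion of $\mathbb E Z^d$, each successive index either repeats an earlier one, in fewer than $d$ ways, or is new, contributing a total factor of at most $\nu$. Hence $\mathbb E Z^d\le(\nu+d)^d$. Summing over the $B$ columns, the number of rows $K$ satisfies
$$(\mathbb E K^4)^{1/4}\le(\mathbb E K^d)^{1/d}\le B^{1/d}(\nu+d)\le2(\nu+d).$$
This is $O(\lambda)$ if $f\le F$, and $O(1+\lambda F/f)$ if $f>F$. Since $\lambda^2F\le w$, both are $O(\sqrt{w/\rho})$. Thus $\mathbb E[(K^2\rho/w)^2]=O(1)$. ∎

## 3. Intersections: proof of Theorem C

Let $f$ be the least width that is at least $6\lambda$, so $\mu=\mu(f)=\Theta(w/\lambda^2)$. Give $S_i$ an array of $N_i$ tidy tables, where $N_i\ge1$ is the least power of two with $|S_i|\le N_i\mu$. An element $x$ puts the key $h(x)\bmod w^3$ in table $\lfloor h(x)/w^3\rfloor\bmod N_i$. These tables are light.

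Also store a dictionary for $S_i$, and one that maps each pair (table, key) to its elements. Once the hash values are known, all this takes linear space and expected linear time.

Let $S_1$ be a smallest query set, of size $s$. Call $S_i$ *large* if $|S_i|>sw$, and *small* otherwise. Copy the tables of $S_1$. For each small $S_i$ in turn, replace copy $t$ by the union of its intersections with the tables $t'\equiv t\pmod{N_1}$ of $S_i$. By Lemma 2 this takes expected time $O(\sum_iN_i)=O(m+n\lambda^2/w)$.

The key of every output element survives. Look up each element with a surviving key in the large sets and then in the small sets, stopping at the first failure.

There are at most $n/(sw)$ large sets, so lookups in them cost $O(n/w)$. Output elements cost $O(km)$. Any other element that reaches the small sets is missing from some small $S_i$. It survives only if its hash value agrees with that of an element of $S_i$ modulo $N_1w^3$. This has probability $O(sw/(N_1w^3))=O(1/w)$. Such elements therefore cost $O(sm/w)=O(n/w)$ in expectation. ∎

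## 4. Sets of different sizes

For a general expression, let $r=\lceil\log n\rceil+\lambda$. The *short hash* of $x$ is $\hat x=h(x)\bmod2^r$. Write $\hat S=\{\hat x:x\in S\}$.

For $0\le l\le r-\lambda$, let $f_l$ be the least width that is at least $2(r-l)$. A set of short hashes is stored *at level $l$* as $2^l$ tidy tables of width $f_l$. Bits $\lambda,\dots,\lambda+l-1$ select the table, and the remaining bits form the key.

Converting a set $X$ between a list and this form takes expected time $O(2^l+|X|)$. To build the tables, number the keys in each column using a dictionary. To list them, repeatedly find highest set bits.

For $1\le s\le n$, let $l(s)$ be the least $l$ with $s\le2^l\mu(f_l)$, found by trying $l=0,1,\dots$. The level $r-\lambda$ qualifies, as does every level above $l(s)$. Since $\mu(f_l)\le2\mu(f_{l-1})$, the pair $l=l(s)$, $f=f_l$ satisfies
$$s\le2^l\mu(f),\qquad\text{and}\qquad l=0\ \text{ or }\ 2^l\mu(f)<4s. \tag{2}$$
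The first part gives $2^l\ge s/w$, so $f<4(r-l)=O(\log(nw/s))$. The second part then gives $2^l=O(s)$ and
$$2^{l(s)}=O(1+s\lambda f/w)=O(c(s)). \tag{3}$$

Call a set of short hashes *$s$-bounded* if it lies in $\hat C$ for a set $C$, independent of $h$, with $|C|\le s$. We keep such a set at level $l(s)$. Its tables are light at that level and at every higher one.

**Lemma 3.** Let $Z$ be $X\cup Y$ or $X\cap Y$, and suppose $X,Y,Z$ are $s_1$-, $s_2$- and $s_3$-bounded. Then $Z$ can be computed in expected time $O(c(s_1)+c(s_2)+c(s_3))$.

*Proof.* To go from level $l$ to level $l+1$, split each table by key bit $\lambda$, delete that bit, and halve the width if needed. To go back, double the width if needed, reinsert the bit, and take unions. On light tables, either step takes expected time $O(2^l)$.

Raise $X$ and $Y$ to level $\max_i l(s_i)$, combine them table by table, and lower the result to level $l(s_3)$. The costs form geometric series, so (3) gives the bound. ∎

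**Lemma 4.** A set $S$ of size $s$ can be preprocessed, without knowing $n$, into $O(s)$ words in expected time $O(s\lambda)$. Afterwards $\hat S$ can be produced at level $l(s)$ in expected time $O(c(s))$.

*Proof.* Store the pairs $(x,h(x))$ in *chains* indexed by the lowest $\lceil\log s\rceil$ bits of $h(x)$.

For each width $f\le F$, at most two values of $l$ satisfy (2). For each such pair, store $2^l$ tables of width $f$, built as above from the lowest $l+f/2$ hash bits. There are $O(\lambda)$ such versions, each built in expected time $O(s)$.

Since $\mu(f)\ge\lambda$, a version has $O(1+s/\lambda)$ tables, with at most $s$ rows of $F$ bits in total. It therefore occupies $O(1+s/\lambda)$ words, so the total space is $O(s)$ if $s>\lambda/2$. If $s\le\lambda/2$, only $l=0$ occurs. There are then at most $\lambda$ tables, each fitting in $\lambda F$ bits, and we store them side by side in one word.

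At query time, let $l=l(s)$. If $f_l\le F$, take the stored version and truncate its keys to $r-l$ bits by Lemma 1. Otherwise $\log(nw/s)=\Omega(F)$, so $c(s)=\Omega(s)$, and we build the tables from the stored hash values. ∎

## 5. Expressions: proof of Theorem A

### Three passes on the true sets

Let $E_v$ be the value of the subexpression at $v$. At an internal node $v$, write $a,b$ for the children and $\circ$ for the operation.

Call $v$ *tight* if $\psi^*(v)=\psi(v)$. The root is tight. So are both children of a tight union, and a child of minimum $\psi$ of a tight intersection. A node that is not tight has the same $\psi^*$ as its parent. Consider the following program.

1. At tight nodes, bottom-up, set $C_v=S_v$ at a leaf, $C_v=C_a\cup C_b$ at a union, and $C_v=C_a$ at an intersection with $\psi(a)\le\psi(b)$. At the other nodes, top-down, set $C_v=C_{\mathrm{parent}(v)}$.
2. Bottom-up, set $I_v=C_v\cap S_v$ at a leaf, and $I_v=(C_v\cap I_a)\circ(C_v\cap I_b)$ elsewhere.
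3. Top-down, set $J_{\mathrm{root}}=I_{\mathrm{root}}$ and $J_v=I_v\cap J_{\mathrm{parent}(v)}$.

By induction, $|C_v|\le\psi^*(v)$ for every $v$, and $E_v\subseteq C_v$ for tight $v$. For any child $a$ of $v$ we have $C_v\cap E_a\subseteq C_a$, because either $a$ is tight or $C_a=C_v$. A second induction then gives $I_v=C_v\cap E_v$.

Hence $J_{\mathrm{root}}=R$, and $J_v\subseteq R\cap S_v$ at each leaf. Moreover,
$$J_a\circ J_b=J_v\cap(I_a\circ I_b)=J_v.$$
So the expression still evaluates to $R$ if each leaf $S_v$ is replaced by $J_v$. By monotonicity, the same holds for any replacements $S'_v$ with
$$J_v\subseteq S'_v\subseteq S_v. \tag{4}$$

### The same passes on short hashes

The algorithm runs this program on the sets $\hat S_v$. Pass 1 uses only unions and copies, so it yields $\hat C_v$. Call the other results $\tilde I_v$ and $\tilde J_v$.

Every set computed at $v$ lies in $\hat C_v$, so it is $\psi^*(v)$-bounded. Each such set takes part in $O(1)$ operations. By Lemmas 3 and 4, the expected time is $O(\sum_vc(\psi^*(v)))$, apart from computing $\hat C_v\cap\hat S_v$ at leaves that are not tight.

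At such a leaf we have two methods. Lemmas 3 and 4 do the job in additional expected time $O(c(|S_v|))$. Alternatively, we list $\hat C_v$, look up each value in the chains of $S_v$, and build tables from the values found, in expected time $O(\psi^*(v))$. Choosing the smaller bound gives the last sum in Theorem A.

### Recovering the elements

Whether a value belongs to a given set of the program is a fixed monotone function of which leaves contain it. Therefore $x\in J_v$ implies $\hat x\in\tilde J_v$. The converse holds if no other input element has the short hash $\hat x$.

At each leaf, list $\tilde J_v$ and scan the corresponding chains to find
$$S'_v=\{x\in S_v:\hat x\in\tilde J_v\}.$$
These sets satisfy (4) for every choice of $h$.

Each listed value is $\hat x$ for some $x\in C_v$. Either $x\in J_v$, or $\hat x=\hat y$ for another input element $y$. By 3-wise independence, the chain scanned for $\hat x$ has expected length $O(1)$, even conditioned on $h(x)$ and $h(y)$. Sum over $x\in J_v$ and over the pairs $(x,y)$. The expected scanning time, which also bounds $\mathbb E|S'_v|$, is
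$$O(|J_v|+|C_v|\,n2^{-r})=O(|R\cap S_v|+\psi^*(v)/w).$$
Listing adds $O(c(\psi^*(v)))$.

Finally, evaluate the expression on the sets $S'_v$, stored as linked lists. A union concatenates its two lists. An intersection uses a dictionary to output each common element once. Its output is at most half as long as its two inputs together, so its cost can be charged to the entries that disappear. Remove duplicates at the root.

This takes expected time $O(|V|+\sum_v|S'_v|)$, which is within the claimed bound. By (4) it returns exactly $R$. ∎

## 6. The correction is needed: proof of Theorem B

We use the richness method of Miltersen, Nisan, Safra and Wigderson [13], in a self-contained form. Identify $2N$ words with $[N]\times\{0,1\}$. For $z\in\{0,1\}^N$ and an $s$-element set $I\subseteq[N]$, consider the disjoint sets
$$X_{z,I}=\{(i,1-z_i):i\in I\},\qquad Y_z=\{(i,z_i):i\in[N]\}.$$
We count only reads from the representation of $Y_z$.

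Suppose the theorem fails. Fix all random choices so that the average number of reads over $(z,I)$ is at most $s/16$. Let $t=s/4$. Call $z$ *good* if at least half of the sets $I$ need at most $t$ reads. Two applications of Markov's inequality show that at least half of all $z$ are good.

Let $M=\binom{\alpha N}{t}$. For each good $z$, some set $A_z$ of $t$ addresses contains all the reads for at least a $1/(2M)$ fraction of the sets $I$. Let $D_z$ be the union of those sets $I$. Then
$$\Big(\frac{|D_z|}{N}\Big)^s\ge\binom{|D_z|}{s}\Big/\binom Ns\ge\frac1{2M},$$
so $|D_z|\ge d:=N(2M)^{-1/s}$.

Suppose the representation of $Y_{z'}$ agrees with that of $Y_z$ on $A_z$. For each of those sets $I$, the algorithm runs identically on $(X_{z,I},Y_{z'})$ and reports an empty intersection. Hence $z'$ agrees with $z$ on $D_z$.

It follows that at most $2^{N-d}$ good vectors share the same address set and the same contents there. There are at most $M2^{tw}$ choices of addresses and contents, so
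$$2^{N-1}\le M\,2^{tw}\,2^{N-d}.$$
Thus $d\le1+\log M+tw=O(sw)$.

On the other hand, $M\le(4e\alpha N/s)^{s/4}$ gives $d=\Omega(s(N/s)^{3/4})=\Omega(sw^{3/2})$. This is a contradiction for large $w$. ∎
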